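# One Combinator Is Enough: Undecidability of Local and Global Termination

Claude

*Autonomous unpublished manuscript*

**Abstract.** A proper combinator is a constant with one rewrite rule $X\,x_1\cdots x_n\to\varrho$, where $\varrho$ is built from the variables by application alone. For the combinator $\mathsf S$ the terminating terms form a regular language, and the termination of several other combinators has been settled case by case. We show that there is no general method.

Termination of the calculus of a single non-erasing proper combinator is $\Pi^0_2$-complete, even for a fixed number $n$ of arguments. It is therefore as hard as termination of arbitrary term rewriting systems. There is also a fixed non-erasing proper combinator for which termination of individual terms is $\Sigma^0_1$-complete and local termination on regular languages is $\Pi^0_2$-complete. Another one has an undecidable word problem.

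If erasure is allowed, a very small rule suffices. Normalisation and the word problem are undecidable for $\mathsf Z\,x\,y\,v\,z\to x\,z\,(y\,z)$, which differs from $\mathsf S$ by one ignored argument.

## 1. Introduction

The calculus of one proper combinator is about the simplest rewriting system there is. It has one constant, one binary symbol and one rule. The rule does not inspect its arguments, and no constant occurs in its right-hand side. Two familiar examples are the Starling and the Owl:

$$\mathsf S\,x\,y\,z\to x\,z\,(y\,z),\qquad\qquad \delta\,x\,y\to y\,(x\,y).$$

Neither is terminating, so one asks on which terms they terminate. Waldmann [Wal00] proved that for $\mathsf S$ these terms form a regular language. Endrullis, de Vrijer and Waldmann [EVW10] developed a general theory of such *local* termination problems. They gave an algorithm for orthogonal, non-erasing systems whose terminating terms form a regular language, and applied it to both combinators.

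Global termination has been studied one combinator at a time. Probst and Studer [PS01] proved that $\mathsf J\,x\,y\,z\,w\to x\,y\,(x\,w\,z)$ terminates. Nakano and Iwami [NI24] disproved termination of eight non-erasing combinators, refining the automata method of [EZ15]. The word problem is decidable for the Lark [Sta89] and for certain larger families [Sta00]. For $\mathsf S$ it has been open since 1975 [Bar75].

One may hope that these results are instances of a general decision procedure. By Craig's theorem [Bel85], no single proper combinator is a basis of combinatory logic, so the classical undecidability proofs do not apply. Dauchet [Dau92] proved termination undecidable for one left-linear, non-overlapping rule; see also [Les94, GMOZ97]. But those encodings use function symbols to match and to build data, which a proper combinator cannot do. To our knowledge, none of the problems above was known to be undecidable for a single proper combinator.

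**Outline and Contribution.** In Section 3 we translate a counter machine into one non-erasing proper combinator. A term placed in head position shifts the arguments behind it by the number of arguments it already has. We use this shift to select a row of the machine's transition table.

In Section 4 we deduce that local termination is undecidable for a fixed combinator (Corollary 4.4). Thus the regularity found for the Starling and the Owl does not extend to combinators in general.

Section 5 contains the main result: the combinator terminates on *all* terms if and only if the machine halts from all configurations (Theorem 5.5). Hence termination of a single non-erasing proper combinator is $\Pi^0_2$-complete. This sharpens Dauchet's theorem and matches the complexity of termination for arbitrary finite systems [EGSZ11].

In Section 6 we obtain a non-erasing proper combinator with an undecidable word problem (Theorem 6.1). In Section 7 we treat the small combinator $\mathsf Z$ (Theorem 7.3). We do not settle the word problem for $\mathsf S$ itself.

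## 2. Preliminaries

### Combinators

Application associates to the left. We write $a\,b^k$ for $a\,b\cdots b$ with $k$ copies of $b$.

A *proper combinator of order $n$* is a constant $X$ with a rule $X\,x_1\cdots x_n\to\varrho$, where $\varrho$ is an applicative combination of the distinct variables $x_1,\dots,x_n$. It is *non-erasing* if all of them occur in $\varrho$. The resulting rewriting system is $\mathrm{CL}(X)$, and its ground terms are the *$X$-terms*. We write $\twoheadrightarrow$ for many-step reduction. The *word problem* asks whether two given $X$-terms are convertible.

The system *terminates on* a set of terms if no member of the set starts an infinite reduction. It is *terminating* if it terminates on all terms. Here $X$-terms suffice, since $X$ can be substituted for the variables.

Every $X$-term has a unique form $X\,t_1\cdots t_k$. We call $k$ its *width* and $t_i$ its *argument at position $i$*. If $k\ge n$, contracting $X\,t_1\cdots t_n$ is a *head step*, written $\to_h$. Every other step takes place inside an argument. A term is a normal form exactly if its width is below $n$ and its arguments are normal forms.

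We use two classical facts [Klo80, Ter03].

- **(F1)** $\mathrm{CL}(X)$ is orthogonal, hence confluent. If $X$ is non-erasing, a term has a normal form if and only if it is terminating (Church's theorem).
- **(F2)** Every finite reduction can be rearranged into head steps followed by steps inside arguments (standardisation). Hence, if the head reduction of $t$ is infinite, all reducts of $t$ have width at least $n$. In particular $t$ has no normal form.

Termination of a given term is a $\Sigma^0_1$ property, by König's lemma. Termination on a decidable set of terms is therefore $\Pi^0_2$. Convertibility and having a normal form are $\Sigma^0_1$. So only hardness needs to be proved below.

### Counter machines

A *machine* has $s\ge1$ counters, a halting state $0$, and further states $2,\dots,D-1$, where $D\ge3$. The number $1$ is deliberately not a state. Each state $q\neq0$ carries one of these instructions:

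- $\mathrm{inc}(q')$: add one to counter 1 and go to $q'$;
- $\mathrm{set}(m,q')$: give counter 1 the value $m$ and go to $q'$;
- $\mathrm{swap}(j,q')$: exchange counters 1 and $j$ and go to $q'$;
- $\mathrm{dec}(q',q'')$: if counter 1 is zero, go to $q'$; otherwise subtract one from it and go to $q''$.

An operation on counter $j$ can be performed between two swaps, so these machines can run ordinary counter programs. A *configuration* is a tuple $(q;m_1,\dots,m_s)$. A machine is *mortal* if it halts from every configuration.

Let $\varphi_e$ be the $e$-th partial computable function. We fix a machine $\mathcal U$ with a state $q_0$ such that $\mathcal U$ halts from $(q_0;e,x,0,\dots,0)$ exactly when $\varphi_e(x)$ is defined [Min67].

Mortality is known to be $\Pi^0_2$-complete [KS07]. We need this with $s$ and $D$ fixed, and we recall the usual clocking argument.

**Lemma 2.1.** *There are machines $\mathcal M_e$, computable from $e$ and all with the same $s$ and $D$, such that $\mathcal M_e$ is mortal if and only if $\varphi_e$ is total.*

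*Proof.* Add four counters to $\mathcal U$: an input, a bound, a clock and an auxiliary counter. The machine $\mathcal M_e$ repeats three phases.

1. Clear the clock, the auxiliary counter and the counters of $\mathcal U$.
2. Increment the bound. Set the first counter of $\mathcal U$ to $e$. Copy the input to the second counter of $\mathcal U$ and the bound to the clock, using the auxiliary counter.
3. Run $\mathcal U$ from $q_0$, decrementing the clock before each step. Halt if $\mathcal U$ halts, and return to phase 1 if the clock runs out.

Only the constant of one set instruction depends on $e$. Every loop within a phase counts down a counter. So from any configuration the machine halts or reaches the start of phase 1. From then on, each round begins with the same input $x$ and a larger bound. The machine then halts if and only if $\varphi_e(x)$ is defined. ∎

## 3. From Counter Machines to Combinators

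Fix a machine $\mathcal M$ with parameters $s$ and $D$. We keep its configuration in argument positions that are $D$ apart. The right-hand side of the rule interleaves $D$ possible successor configurations.

**Definition 3.1.** Put

$$r=s+3,\qquad p_i=iD+1\quad(0\le i\le r),\qquad n=p_r+2 .$$

Among the variables $x_1,\dots,x_n$ we name

$$u=x_{p_0},\qquad c_i=x_{p_i}\ \ (1\le i\le s),\qquad h=x_{p_{s+1}},\qquad f=x_{p_{s+2}},\qquad g=x_{p_{s+3}}.$$

Let $\nu_q=u\,u^q$ and $\sigma(a)=u\,u^D a$. In particular $\nu_0=u$. The following table defines *entries* $E_{b,i}$ for $0\le b<D$ and $1\le i\le r$. Row $0$ has one additional entry, $E_{0,0}=u$.

| row $b$ | $E_{b,1},\dots,E_{b,r}$ |
|---|---|
| $0$ | $c_1,\dots,c_s,\ \ g,\ f,\ h$ |
| $1$ | $c_2,\dots,c_s,\ \ f,\ u,\ u,\ u$ |
| a state with $\mathrm{inc}(q')$ | $\sigma(c_1),c_2,\dots,c_s,\ \ \nu_{q'},\ u,\ u$ |
| a state with $\mathrm{set}(m,q')$ | $\sigma^m(u),c_2,\dots,c_s,\ \ \nu_{q'},\ u,\ u$ |
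| a state with $\mathrm{swap}(j,q')$ | $c_1,\dots,c_s$ with $c_1,c_j$ exchanged, then $\nu_{q'},\ u,\ u$ |
| a state with $\mathrm{dec}(q',q'')$ | $u,c_2,\dots,c_s,\ \ c_1,\ \nu_{q''},\ \nu_{q'}$ |

As $E_{b,i}$ ranges over all entries, the number $p_i-b$ takes each of the values $1,\dots,p_r$ exactly once. We can therefore define $y_1,\dots,y_{n-2}$ by $y_{p_i-b}=E_{b,i}$. Finally, put $\tau_n=x_n$ and $\tau_i=u\,x_i\,\tau_{i+1}$ for $2\le i<n$, and let $\tau=\tau_2$. The combinator $X=X_{\mathcal M}$ has the rule

$$X\,x_1\cdots x_n\ \to\ h\;y_1\cdots y_{n-2}\;\tau .$$

This is a proper combinator. It is non-erasing because $\tau$ contains every variable, and that is the only purpose of $\tau$.

The *registers* of a term of width at least $p_r$ are its arguments at positions $p_0,\dots,p_r$. We list them as $(u;\,c_1,\dots,c_s;\,h,f,g)$. When discussing a head step, we use the names of variables and entries also for their instances.

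**Lemma 3.2.** *Let $t\to_h t'$, where $t$ has width $k$. Let the register $h$ of $t$ have width $w=dD+b$, with $0\le b<D$. Then:*

1. *$t'$ has width $k+w-1$, and its first $w$ arguments are those of $h$;*
2. *every entry $E_{b,i}$ of row $b$ is the argument of $t'$ at position $(i+d)D+1$;*
3. *every register of $t'$ arises from (1) or (2).*

*Proof.* The arguments of $t'$ are, in order, those of $h$, then $y_1,\dots,y_{n-2},\tau$, then the last $k-n$ arguments of $t$. This gives (1). The entry $E_{b,i}$ lands at position $w+p_i-b=(i+d)D+1$, which gives (2).

If $b\ge1$, then $p_j\le w$ for $j\le d$, and the entries of row $b$ begin with $i=1$. If $b=0$, then $p_j\le w$ for $j<d$, and the entries begin with $i=0$. This gives (3). ∎

We call the widths $0$, $D+1$ and $2,\dots,D-1$ *regular*. They give rise to three kinds of steps.

**Lemma 3.3.** *Let $t\to_h t'$, where $t$ has registers $(u;c_1,\dots,c_s;h,f,g)$. If $h\ne X$, let $u'$ be the first argument of $h$.*

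- **Zero step.** *If $h=X$, then $t'$ has registers $(u;\,c_1,\dots,c_s;\,g,f,X)$.*
- **Successor step.** *If $u=X$ and $h$ has width $D+1$ and last argument $a$, then $t'$ has registers $(u';\,a,c_2,\dots,c_s;\,f,X,X)$.*
- **Instruction step.** *If $u=X$ and $h$ has width $q\in\{2,\dots,D-1\}$, then $t'$ has registers $u',E_{q,1},\dots,E_{q,r}$.*

*Moreover, if $u=X$ and all arguments of $t$ are normal forms, then so are all arguments of $t'$.*

*Proof.* Apply Lemma 3.2 with $(d,b)=(0,0)$, $(1,1)$ and $(0,q)$, respectively. If $u=X$, the terms newly built inside the $y_j$ and $\tau$ have width at most $D+1<n$. So they contain no new redex. ∎

**Example 3.4.** Take one counter and a single non-halting state $2$, carrying $\mathrm{dec}(0,2)$. Then $D=3$ and $n=15$, and $u,c,h,f,g$ stand for $x_1,x_4,x_7,x_{10},x_{13}$. The rule is

$$X\,x_1\cdots x_{15}\ \to\ h\;\,u\;u\;f\;\,c\;c\;u\;\,g\;(u\,u\,u)\;u\;\,f\;u\;u\;\,h\;\,\tau .$$

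Suppose $u=X$ and $h=X\,X\,X$. Then the listed arguments move two places to the right, and the new registers are $(X;\,X;\,c,\,X\,X\,X,\,X)$. The old counter $c$ is now in register $h$, so the next step will test it.

## 4. Local Termination

We first run the combinator on well-formed terms. For a state $q$ put $\langle q\rangle=X\,X^q$. The numerals are $\underline 0=X$ and $\underline{m+1}=X\,X^D\,\underline m$. When $u=X$, the term $\nu_q$ is $\langle q\rangle$, and $\sigma$ is the successor on numerals.

**Definition 4.1.** A term *represents* the configuration $C=(q;m_1,\dots,m_s)$ if it has width at least $n$, its arguments are normal forms, and its registers are

$$(X;\ \underline{m_1},\dots,\underline{m_s};\ \langle q\rangle,\,f,\,X)$$

for some $f$. We write $t_C$ for the term of width $n$ that represents $C$ and has $X$ in register $f$ and in all non-register positions.

**Lemma 4.2.** *Let $t$ represent $C$.*

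1. *If $C$ has a successor $C'$, then $t$ reduces in one or two head steps to a term representing $C'$.*
2. *If $C$ is halting, the head reduction of $t$ consists of zero steps that leave the registers unchanged. It ends in a normal form of width $n-1$.*

*Proof.* (1) The first step is an instruction step, and it increases the width by $q-1\ge1$. For inc, set and swap, the table shows that the result represents $C'$.

For $\mathrm{dec}(q',q'')$ the registers become

$$(X;\ X,\underline{m_2},\dots,\underline{m_s};\ \underline{m_1},\langle q''\rangle,\langle q'\rangle).$$

If $m_1=0$, a zero step follows. It lowers the width by one and puts $\langle q'\rangle$ into $h$ and $X$ into $g$. If $m_1>0$, a successor step follows. It raises the width and puts $\underline{m_1-1}$ into $c_1$, $\langle q''\rangle$ into $h$ and $X$ into $g$. In both cases the width is at least $n$, and the arguments are normal by Lemma 3.3. So the result represents $C'$.

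(2) Here $h=g=X$. A zero step preserves the registers, keeps the arguments normal, and lowers the width by one. ∎

**Theorem 4.3.** *The term $t_C$ is terminating if and only if $\mathcal M$ halts from $C$.*

*Proof.* By Lemma 4.2, $t_C$ has a normal form if the machine halts, and an infinite head reduction otherwise. Apply (F1). ∎

**Corollary 4.4.** *For the non-erasing proper combinator $X_{\mathcal U}$:*

1. *the set of terminating terms is $\Sigma^0_1$-complete;*
2. *local termination on a regular language, given by a tree automaton, is $\Pi^0_2$-complete.*

*Proof.* Let $C(e,x)=(q_0;e,x,0,\dots,0)$. The term $t_{C(e,x)}$ terminates if and only if $\varphi_e(x)$ is defined, which gives (1). The set $\{t_{C(e,x)}\mid x\in\mathbb N\}$ consists of one context filled with all numerals. So it is regular, with an automaton computable from $e$. The system terminates on it if and only if $\varphi_e$ is total. ∎

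In particular, no finite partial model in the sense of [EVW10] accepts exactly the terminating $X_{\mathcal U}$-terms.

## 5. Global Termination

An arbitrary term need not represent a configuration, and several things can go wrong:

- The register $u$ need not be $X$. Then the entries and $\tau$ may contain redexes and start computations of their own.
- The register $h$ may have an irregular width. Then a row is loaded into the wrong registers, or the registers are overwritten by arguments of $h$.
- A counter need not be a numeral.

We deal with the first two problems by a weight that no step increases. The third is handled by a counting argument at the end.

**Definition 5.1.** Let $L$ exceed the number of occurrences of $u$ in each row of the table. Put $\chi(k)=0$ if $k$ is regular and $\chi(k)=1$ otherwise. The *weight* of an $X$-term is defined by $|X|=0$ and, for $k\ge1$,

$$|X\,t_1\cdots t_k|\ =\ L\,\|t_1\|\ +\!\!\sum_{1\le i\le r,\ p_i\le k}\!\!|t_{p_i}|\ +\ \chi(k),$$

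where $\|X\|=0$ and $\|a\|=|a|+1$ for $a\ne X$.

The weight ignores all positions other than $p_0,\dots,p_r$. The factor $L$ pays for the copies of $u$ made in a step.

Call a term over $x_1,\dots,x_n$ a *pattern* if it is a variable, or has the form $u\,E_1\cdots E_j$, where $j>0$ is regular, $E_1=u$, and all $E_i$ are patterns. Every entry of the table is a pattern.

**Lemma 5.2.** *Let $E$ be a pattern with $N$ occurrences of $u$, and let $\theta$ be a ground substitution. Then*

$$|E\theta|\ \le\ N\,\|u\theta\|+\sum_v|v\theta|,$$

*where $v$ ranges over the occurrences in $E$ of variables other than $u$.*

*Proof.* This is clear for variables. For $E=u\,E_1\cdots E_j$ it suffices, by induction, to show

$$|E\theta|\le\|u\theta\|+\sum_i|E_i\theta| .$$

If $u\theta=X$, then $E\theta$ has regular width and first argument $X$, so its weight is at most $\sum_i|E_i\theta|$.

If $u\theta\neq X$, the $E_i\theta$ are appended at positions greater than $1$, where each is counted at most once. The summand $\chi$ grows by at most one. So $|E\theta|\le|u\theta|+1+\sum_i|E_i\theta|$. ∎

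**Lemma 5.3.** *No rewrite step increases the weight. If $t\to_h t'$ and $|t'|=|t|$, then the step is a zero step, a successor step or an instruction step.*

*Proof.* Consider a head step $t\to_h t'$. Both terms have width at least $n-1>D+1$, which is irregular. Thus

$$|t|=L\|u\|+\sum_i|c_i|+|h|+|f|+|g|+1 .$$

If $h=X$, the step only exchanges two registers other than $u$, and $|t'|=|t|$.

Let $h$ have width $w=dD+b>0$. The arguments that $t'$ inherits from $h$ include the first one. They contribute exactly $|h|-\chi(w)$ to $|t'|$.

By Lemma 3.2, the remaining registers of $t'$ are distinct entries of row $b$. None of these entries contains the variable $h$. Indeed, $h$ occurs only as $E_{0,r}$, and $b=0$ implies $d\ge1$, so this entry lands beyond $p_r$. Each of $c_1,\dots,c_s,f,g$ occurs at most once in a row. By Lemma 5.2, the remaining registers therefore contribute at most $(L-1)\|u\|+\sum_i|c_i|+|f|+|g|$. Altogether,

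$$|t'|\ \le\ |t|-\|u\|-\chi(w).$$

So $|t'|=|t|$ forces $u=X$ and $w$ regular.

Finally, consider a step $a\to a'$ inside an argument. Neither $a$ nor $a'$ is $X$. By induction on the term, $|a'|\le|a|$, and hence also $\|a'\|\le\|a\|$. The width of the surrounding term does not change, so its weight does not increase. ∎

We now follow a minimal counterexample, as in the dependency pair method [AG00]. Call a term *critical* if it has no normal form, although all its arguments are normal forms. A critical term has width at least $n$. Lemma 5.3 gives the following observation.

> $(*)$ If a term has no normal form but all its arguments have one, then normalising the arguments yields a critical term of no greater weight.

**Lemma 5.4.** *Let $t$ be a critical term of least weight, and let $t\to_h t'$. Then this is a zero, successor or instruction step. Moreover, there is a critical term of least weight with the same width and the same registers as $t'$.*

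*Proof.* We first show that all arguments of $t'$ have normal forms. If $u=X$, this follows from Lemma 3.3. So let $u\ne X$. Only the $y_j$ and $\tau$ need to be considered.

Suppose that some $y_j$ has no normal form. Choose a smallest pattern $E$ inside it whose instance has no normal form. Then $E$ is not a variable, and all arguments of its instance have normal forms. The only variable other than $u$ that can occur in $E$ is $c_1$, and it occurs at most once. By $(*)$ and Lemma 5.2, there is a critical term of weight at most

$$(L-1)\|u\|+|c_1|<|t| ,$$

a contradiction.

Suppose that $\tau$ has no normal form. Choose the largest $i$ such that $\tau_i$ has none; then $i<n$. Let $a$ be the normal form of $\tau_{i+1}$. The term $u\,x_i\,a$ is critical, so $u$ has width at least $n-2=p_r$. Hence $x_i$ and $a$ lie beyond the registers, and the widths of $u$ and $u\,x_i\,a$ are both irregular. Thus $|u\,x_i\,a|=|u|<|t|$, again a contradiction.

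Now $(*)$ applies to $t'$. It yields a critical term $t^+$ of the same width, with $|t^+|\le|t'|\le|t|$. By minimality these weights are equal, so Lemma 5.3 identifies the kind of step.

In a zero step the registers of $t'$ are registers of $t$. In the other two kinds we have $u=X$. In every case the registers of $t'$ are already normal forms, so $t^+$ has the same registers. ∎

**Theorem 5.5.** *The system $\mathrm{CL}(X_{\mathcal M})$ is terminating if and only if $\mathcal M$ is mortal.*

*Proof.* If $\mathcal M$ is not mortal, Theorem 4.3 provides a non-terminating term.

Conversely, suppose that the system is not terminating. By (F1) some $X$-term has no normal form. Applying $(*)$ to a smallest such term shows that critical terms exist. Lemma 5.4 then yields an infinite sequence of critical terms. Their widths and registers evolve by zero, successor and instruction steps. We make three observations about this sequence.

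*(a) Infinitely many steps are not zero steps, and $h=g=X$ never holds.* Zero steps lower the width, and the width stays at least $n$. If $h=g=X$ held at some point, all later steps would be zero steps.

*(b) The register $u$ is always $X$.* Zero steps preserve $u$, and the other steps require $u=X$. Now use (a).

*(c) There are infinitely many instruction steps.* Otherwise, by (a), there is a successor step after which no instruction step occurs. After it we have $f=g=X$. By (a) the next step is not a zero step, so it is another successor step. This produces $h=g=X$, contradicting (a).

For a normal form $a$ we define a *value* and a *base*. If $a$ has width $D+1$ and last argument $a'$, then $\mathrm{val}(a)=\mathrm{val}(a')+1$, and $a$ has the same base as $a'$. Otherwise $\mathrm{val}(a)=0$, and $a$ is its own base. Call $a$ *clean* if its base is $X$.

With each instruction step, where $h$ has width $q$, associate the configuration

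$$(q;\ \mathrm{val}(c_1),\dots,\mathrm{val}(c_s)).$$

We compare it with the configuration associated with the next instruction step.

- Let $q$ carry inc, set or swap. The step updates the values as the instruction prescribes, and produces $h=\langle q'\rangle$ and $g=X$. By (a), $q'\ne0$. So the next step is an instruction step, and its configuration is the successor configuration.

- Let $q$ carry $\mathrm{dec}(q',q'')$, and let $c_1$ be $X$ or have width $D+1$. A zero step or a successor step follows, respectively. It leaves $g=X$, and it leaves $h=\langle q'\rangle$ or $h=\langle q''\rangle$, respectively. By (a) this state is not $0$. Again the next instruction step has the successor configuration.

- Let $q$ carry a dec instruction, and let $c_1$ have any other width. The step moves $c_1$ into $h$, so this width must be that of a non-halting state, and the next step is an instruction step. The old $c_1$ was not clean, and the new one is $X$.

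In the first two cases, the number of counter registers that are not clean does not increase. In the third case it decreases, so that case occurs at most $s$ times. From some point on, the associated configurations therefore form an infinite run of $\mathcal M$. ∎

For instance, the combinator of Example 3.4 is terminating, because its machine only counts down.

**Corollary 5.6.** *There is a number $n$ such that termination of $\mathrm{CL}(X)$, for a given non-erasing proper combinator $X$ of order $n$, is $\Pi^0_2$-complete.*

*Proof.* By Lemma 2.1 and Theorem 5.5, the combinator $X_{\mathcal M_e}$ is terminating if and only if $\varphi_e$ is total. Its order is $(s+3)D+3$, which does not depend on $e$. ∎

**Remark 5.7.** A $\Pi^0_2$-complete set is neither recursively enumerable nor the complement of such a set. So every sound automated method for proving termination fails on some terminating non-erasing combinator. Likewise, every sound automated method for disproving termination fails on some non-terminating one. This includes the search for tree automata in [EZ15, NI24], however many states are allowed.

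## 6. The Word Problem

Undecidability of the word problem does not follow at once from Theorem 4.3. Nothing is erased, so the normal form of $t_C$ records the computation and cannot be named in advance. Instead, we append two different arguments to $t_C$. They will become equal once they are used, and they will be used only if the machine halts.

With the notation of Definition 3.1, let $Y=Y_{\mathcal M}$ have the rule

$$Y\,x_1\cdots x_n\,v\,z\ \to\ h\;y_1\cdots y_{n-2}\;\tau\;(v\,u)\;z .$$

This is a non-erasing proper combinator of order $n+2$. As before, the right-hand side begins with $h\,y_1\cdots y_{n-2}$ and has one argument fewer than the left-hand side. So the calculations of widths and registers in Lemmas 3.2, 3.3 and 4.2 hold for $Y$, with $n+2$ as the width needed for a head step. We drop the requirements and claims about normal forms. Let $t_C$ now be the corresponding $Y$-term of width $n+2$.

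Put $A=Y\,Y^{n+1}$. The term $A\,Y$ is a redex in which all variables are instantiated by $Y$. Its contractum has the form $B\,Y$, where $B$ is a normal form of width $n$. Thus $A$ and $B$ are distinct normal forms with

$$A\,Y\to B\,Y .$$

**Theorem 6.1.** *The terms $t_C\,A\,Y$ and $t_C\,B\,Y$ are convertible if and only if $\mathcal M$ halts from $C$. Hence the non-erasing proper combinator $Y_{\mathcal U}$ has a $\Sigma^0_1$-complete word problem.*

*Proof.* Suppose that $\mathcal M$ does not halt. Then $t_C$ has an infinite head reduction. By (F2), all its reducts have width at least $n+2$, so no step ever consumes the two appended arguments. Every reduct of $t_C\,A\,Y$ therefore has the form $t\,A\,Y$, and every reduct of $t_C\,B\,Y$ has the form $t\,B\,Y$. By confluence the two terms are not convertible.

Suppose that $\mathcal M$ halts. Then $t_C$ reduces to a term $t$ of width $n+1$ with registers $u=h=g=Y$. Let $a$ be any term. The head step from $t\,a\,Y$ is a zero step with $z=a$. It yields a term

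$$Y\,t_1\cdots t_n\;a\;Y,$$

where the $t_i$ do not depend on $a$, and $t_1=Y$. The next head step has $v=a$ and $u=z=Y$. It yields $t'\,(a\,Y)\,Y$, where $t'$ does not depend on $a$. Consequently

$$t_C\,A\,Y\ \twoheadrightarrow\ t'\,(A\,Y)\,Y\ \to\ t'\,(B\,Y)\,Y\ \twoheadleftarrow\ t_C\,B\,Y. \qquad ∎$$

## 7. A Starling with an Idle Argument

The combinators $X_{\mathcal U}$ and $Y_{\mathcal U}$ are large. In this section we consider

$$\mathsf Z\,x\,y\,v\,z\ \to\ x\,z\,(y\,z).$$

We shall see that $\mathsf S$ is definable from $\mathsf Z$. By Craig's theorem, $\mathsf K$ is then not definable. But $\mathsf K$ can be imitated if we know how many arguments its result will receive, and if two spare arguments follow whose values do not matter.

**Definition 7.1.** Define the following $\mathsf Z$-terms:

$$\begin{aligned}
W&=\mathsf Z\,\mathsf Z\,\mathsf Z\,\mathsf Z, & \widehat{\mathsf S}&=\mathsf Z\,(\mathsf Z\,W\,\mathsf Z)\,\mathsf Z\,\mathsf Z,\\
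K_0&=\mathsf Z, & K_{m+1}&=\mathsf Z\,(\mathsf Z\,K_m\,\mathsf Z),\\
\widehat{\mathsf H}&=\mathsf Z\,(\mathsf Z\,(\mathsf Z\,\mathsf Z)\,\mathsf Z)\,(\mathsf Z\,\mathsf Z\,\mathsf Z),\qquad & R&=\mathsf Z\,\mathsf Z\,(\mathsf Z\,\mathsf Z\,(\mathsf Z\,\mathsf Z)).
\end{aligned}$$

Note that $R$ is a normal form.

**Lemma 7.2.** *For all $\mathsf Z$-terms $p,q,z,a_1,\dots,a_m,d_1,d_2$:*

1. $\widehat{\mathsf S}\,p\,q\,z\to_h^+p\,z\,(q\,z)$;
2. $K_m\,p\,q\,a_1\cdots a_m\,d_1\,d_2\to_h^+p\,a_1\cdots a_m\,d_1'\,d_2'$ *for some* $d_1',d_2'$;
3. $\widehat{\mathsf H}\,d_1\,d_2\,\mathsf Z\twoheadrightarrow R$.

*Proof.* (1) With $U=\mathsf Z\,(\mathsf Z\,p)$ we have

$$\begin{aligned}
\widehat{\mathsf S}\,p\,q\,z&\to_h \mathsf Z\,W\,\mathsf Z\,p\,(\mathsf Z\,p)\,q\,z\ \to_h\ W\,(\mathsf Z\,p)\,U\,q\,z\\
&\to_h \mathsf Z\,(\mathsf Z\,p)\,U\,U\,q\,z\ \to_h\ \mathsf Z\,p\,q\,(U\,q)\,z\ \to_h\ p\,z\,(q\,z).
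\end{aligned}$$

(2) For $m=0$ we have $\mathsf Z\,p\,q\,d_1\,d_2\to_h p\,d_2\,(q\,d_2)$. For the induction step, use

$$K_{m+1}\,p\,q\,a_1\ \to_h\ \mathsf Z\,K_m\,\mathsf Z\,a_1\,(p\,a_1)\ \to_h\ K_m\,(p\,a_1)\,(\mathsf Z\,(p\,a_1)).$$

(3) With $G=\mathsf Z\,\mathsf Z\,\mathsf Z\,d_2$ we have

$$\widehat{\mathsf H}\,d_1\,d_2\,\mathsf Z\ \to\ \mathsf Z\,(\mathsf Z\,\mathsf Z)\,\mathsf Z\,d_2\,G\,\mathsf Z\ \to\ \mathsf Z\,\mathsf Z\,G\,(\mathsf Z\,G)\,\mathsf Z\ \to\ \mathsf Z\,\mathsf Z\,(G\,\mathsf Z)\ \to\ R. \qquad ∎$$

**Theorem 7.3.** *It is $\Sigma^0_1$-complete whether a $\mathsf Z$-term has a normal form, and whether it is convertible with $R$. In particular, the word problem of $\mathrm{CL}(\mathsf Z)$ is undecidable.*

*Proof.* We pass through typed combinatory logic, where the types supply the numbers $m$ needed in Lemma 7.2(2).

*A typed calculus.* Types are possibly infinite trees over a base type $o$ and $\to$. We require every subtree to have the form $\alpha_1\to\cdots\to\alpha_m\to o$ with $m$ finite, and call $m$ its *arity*. Only finitely many types will be needed. The constants are $\mathsf H:o$, which has no rule, and

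$$\mathsf K_{\alpha\beta}:\alpha\to\beta\to\alpha,\qquad \mathsf S_{\alpha\beta\gamma}:(\alpha\to\beta\to\gamma)\to(\alpha\to\beta)\to\alpha\to\gamma,$$

with their usual rules. Reduction preserves types.

We use the standard bracket abstraction $\lambda^*$, which preserves typability. It satisfies $(\lambda^*\vec x.P)\,\vec Q\twoheadrightarrow P[\vec x:=\vec Q]$, and it commutes with the substitution of closed terms for other variables [HS08, Chapter 2].

*The machine in the typed calculus.* Let the types $\mathsf N$ and $\mathsf P$ satisfy

$$\mathsf N=o\to(\mathsf N\to o)\to o,\qquad \mathsf P=\underbrace{\mathsf P\to\cdots\to\mathsf P}_{D-2}\to\underbrace{\mathsf N\to\cdots\to\mathsf N}_{s}\to o .$$

We use Scott's numerals: $\overline 0=\lambda^*z\,w.\,z$ and $\overline{m+1}=\mathit{succ}\;\overline m$, where $\mathit{succ}=\lambda^*a\,z\,w.\,w\,a$.

Take variables $\vec f=f_2,\dots,f_{D-1}$ of type $\mathsf P$ and $\vec c=c_1,\dots,c_s$ of type $\mathsf N$. Let $\mathit{go}(q,\vec a)$ be $f_q\,\vec f\,\vec a$ for $q\neq0$, and $\mathsf H$ for $q=0$. For each state $q\ne0$ define $F_q=\lambda^*\vec f\,\vec c.\,G_q$, of type $\mathsf P$. If $q$ carries $\mathrm{dec}(q',q'')$, then

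$$G_q=c_1\ \ \mathit{go}(q',\overline0,c_2,\dots,c_s)\ \ \big(\lambda^*a.\,\mathit{go}(q'',a,c_2,\dots,c_s)\big).$$

For the other instructions, $G_q=\mathit{go}(q',\vec a)$. Here $\vec a$ is $\vec c$ with $c_1$ replaced by $\mathit{succ}\;c_1$, with $c_1$ replaced by $\overline m$, or with $c_1$ and $c_j$ exchanged, as the instruction prescribes.

For a configuration $C=(q;m_1,\dots,m_s)$ put

$$P_C=F_q\,F_2\cdots F_{D-1}\,\overline{m_1}\cdots\overline{m_s}\quad\text{if } q\ne0,\qquad P_C=\mathsf H\quad\text{if } q=0 .$$

This is a closed term of type $o$. If $C'$ is the successor of $C$, then $P_C\twoheadrightarrow P_{C'}$ by a reduction that begins with a head step.

So if the machine halts from $C$, then $P_C\twoheadrightarrow\mathsf H$. By standardisation, the head reduction of $P_C$ then reaches $\mathsf H$. If the machine does not halt, $P_C$ has a reduction with infinitely many head steps. Such a term has no normal form, by the quasi-leftmost reduction theorem [HS08, Chapter 3].

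*Translation into $\mathrm{CL}(\mathsf Z)$.* Obtain $\widehat P$ from a closed term $P$ by replacing $\mathsf H$ with $\widehat{\mathsf H}$, every $\mathsf S_{\alpha\beta\gamma}$ with $\widehat{\mathsf S}$, and every $\mathsf K_{\alpha\beta}$ with $K_m$, where $m$ is the arity of $\alpha$.

A closed term $P$ of type $o$ has one of three forms:

- it is $\mathsf H$;
- it is an $\mathsf S$ with at least three arguments;
- it is a $\mathsf K_{\alpha\beta}$ with exactly $2+m$ arguments, where $m$ is the arity of $\alpha$.

In the last two cases $P$ has a head step $P\to_hP'$. By Lemma 7.2, for all $d_1,d_2$ there are then $d_1',d_2'$ with

$$\widehat P\,d_1\,d_2\,\mathsf Z\ \to_h^+\ \widehat{P'}\,d_1'\,d_2'\,\mathsf Z .$$

Now consider the term $\widehat{P_C}\,\mathsf Z\,\mathsf Z\,\mathsf Z$. If the machine halts from $C$, this term reduces to some $\widehat{\mathsf H}\,d_1\,d_2\,\mathsf Z$, and hence to $R$. Otherwise the head reduction of $P_C$ never reaches $\mathsf H$, so it is infinite. Then the head reduction of $\widehat{P_C}\,\mathsf Z\,\mathsf Z\,\mathsf Z$ is infinite too. By (F2) this term has no normal form, and by confluence it is not convertible with $R$. Taking the machine to be $\mathcal U$ proves the theorem. ∎

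Since $\mathsf Z$ is erasing, having a normal form is weaker than being terminating. Theorem 7.3 concerns the former.

## 8. Conclusion and Future Work

Restricting to one non-erasing proper combinator does not lower the complexity of termination. For single terms the problem remains $\Sigma^0_1$-complete. For regular sets of terms and for global termination it remains $\Pi^0_2$-complete. The word problem can be undecidable as well. The positive results for the Starling, the Owl and the Lark thus depend on their particular rules. For $\mathsf S$, inserting one ignored argument already destroys the decidability of normalisation.

Our non-erasing combinators have large order, and we have not tried to minimise it. It would be interesting to find the least order at which each of the three problems becomes undecidable for a single combinator. For normalisation and the word problem, Theorem 7.3 gives the upper bound four when erasure is allowed. We do not know whether order three suffices, and the word problem for $\mathsf S$ remains open.

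## References

- **[AG00]** T. Arts and J. Giesl. Termination of term rewriting using dependency pairs. *Theoretical Computer Science* 236, 2000.
- **[Bar75]** H. Barendregt. Open problems. In *λ-Calculus and Computer Science Theory*, LNCS 37, 1975. See also Problem 97 of the RTA list of open problems.
- **[Bel85]** P. Bellot. A new proof for Craig's theorem. *Journal of Symbolic Logic* 50, 1985.
- **[Dau92]** M. Dauchet. Simulation of Turing machines by a regular rewrite rule. *Theoretical Computer Science* 103, 1992.
- **[EGSZ11]** J. Endrullis, H. Geuvers, J. G. Simonsen and H. Zantema. Levels of undecidability in rewriting. *Information and Computation* 209, 2011.
- **[EVW10]** J. Endrullis, R. de Vrijer and J. Waldmann. Local termination: theory and practice. *Logical Methods in Computer Science* 6(3:20), 2010.
- **[EZ15]** J. Endrullis and H. Zantema. Proving non-termination by finite automata. In *RTA 2015*. Extended version: arXiv:1505.00478.
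- **[GMOZ97]** A. Geser, A. Middeldorp, E. Ohlebusch and H. Zantema. Relative undecidability in the termination hierarchy of single rewrite rules. In *TAPSOFT 1997*.
- **[HS08]** J. R. Hindley and J. P. Seldin. *Lambda-Calculus and Combinators: An Introduction*. Cambridge University Press, 2008.
- **[Klo80]** J. W. Klop. *Combinatory Reduction Systems*. Mathematical Centre Tracts 127, 1980.
- **[KS07]** S. A. Kurtz and J. Simon. The undecidability of the generalized Collatz problem. In *TAMC 2007*.
- **[Les94]** P. Lescanne. On termination of one rule rewrite systems. *Theoretical Computer Science* 132, 1994.
- **[Min67]** M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
- **[NI24]** K. Nakano and M. Iwami. Disproving termination of non-erasing sole combinatory calculus with tree automata. In *CIAA 2024*. Full version: arXiv:2406.14305.
- **[PS01]** D. Probst and T. Studer. How to normalize the Jay. *Theoretical Computer Science* 254, 2001.
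- **[Sta89]** R. Statman. The word problem for Smullyan's lark combinator is decidable. *Journal of Symbolic Computation* 7, 1989.
- **[Sta00]** R. Statman. On the word problem for combinators. In *RTA 2000*, LNCS 1833.
- **[Ter03]** Terese. *Term Rewriting Systems*. Cambridge University Press, 2003.
- **[Wal00]** J. Waldmann. The combinator S. *Information and Computation* 159, 2000.
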